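\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\as}{\alpha^{\star}}
\newcommand{\up}{\underline{p}}
\newcommand{\hell}{\hat{\ell}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\grinder}{\textsc{Grinder}}
\newcommand{\dBMR}{$\delta$-\texttt{BMR}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
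\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Learning Strategy-Aware Linear Classifiers:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the main theorem of Chen, Liu and Podimata, which bounds the \emph{Stackelberg regret} of their \grinder{} algorithm by $\calO(\sqrt{TK(K+\log T)})$. Here $e^{-K}$ is the relative volume of the smallest polytope that the algorithm creates. First, we show that the theorem is \emph{false as stated}: with $K$ bounded, \grinder{} can suffer linear regret, and so can every other learner. Second, we give a short proof of a corrected theorem, for the same agents and the same partitioning rule. A simplified algorithm, which needs no oracle, has regret $\calO(\sqrt{T(1+K)})$ plus the number of reports that fall near the boundary of the comparator. The added term is necessary up to a constant factor. Finally, we remove this term for the agents that motivate the model, who pay a distance cost in order to be accepted.
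\end{abstract}

\section{Introduction}\label{sec:intro}

People who are judged by a classifier adapt to it. A spammer who knows the filter rewrites his message until it passes, and the owner of the filter sees only the rewritten text. She therefore has trouble telling how a different filter would have performed, since it would have been shown a different message.

Chen, Liu and Podimata \cite{CLP20} study this problem over $T$ rounds, for linear classifiers and agents who move their features by at most $\delta$. Their algorithm, \grinder{}, cuts the set $\calA$ of classifiers into polytopes and runs importance-weighted exponential weights on them with the help of an oracle. Let $\lambda$ be Lebesgue measure and let $\up$ be the smallest polytope of positive volume after $T$ rounds. Their main theorem \cite[Thm.~4.1]{CLP20} asserts that the Stackelberg regret satisfies
\begin{equation}\label{eq:claim}
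\calR(T)\le \calO\Big(\sqrt{T\,K\,(K+\log T)}\Big),
\qquad\text{where } K=\log\frac{\lambda(\calA)}{\lambda(\up)}.
\end{equation}
Our aim is a simpler proof of this guarantee. \emph{We do not prove \eqref{eq:claim} as stated, because it is false.} We identify the missing term and prove the corrected statement.

{\bf Our Contributions.}
\begin{itemize}
\item For all the agents of \cite{CLP20}, we prove that a simplification of \grinder{} has regret $\calO(\sqrt{T(1+K)})+m$, where $m$ counts the reports near the comparator's boundary. When $m=0$ and the space is cut at least once, this improves on \eqref{eq:claim} by a factor of order $\sqrt{K+\log T}$ (Sec.~\ref{sec:algo}).
\item We refute \eqref{eq:claim} with one truthful agent, repeated $T$ times. We also show that every learner can be forced to pay $3m/8$ while $K$ stays bounded (Sec.~\ref{sec:lb}).
\item For the unmodified \grinder{}, we list the premises on which the original proof rests. Whenever they hold, we derive \eqref{eq:claim} in a few lines, without the factor $K+\log T$ (Sec.~\ref{sec:original}).
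\item For agents who value acceptance and pay for distance, we obtain a bound with no term $m$, using a different partition (Sec.~\ref{sec:threshold}).
\item We reprove in full the incompatibility of external and Stackelberg regret \cite[Thm.~3.3]{CLP20}, with two agents on a line (Sec.~\ref{sec:notions}).
\end{itemize}

{\bf Our Techniques.}
\begin{itemize}
\item The proof of the corrected theorem estimates no losses. Each report certifies that a halfspace of classifiers would have been correct, and we reward that halfspace. The reward never overstates the learner's accuracy, and it is exact for the comparator in all but $m$ rounds. This removes the oracle, the exploration, the moment computations and the feedback-graph lemma \cite[Lem.~5]{ACDK15} from the original argument.
\item All our upper bounds use a single tool, the textbook inequality for exponential weights, whose proof we include.
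\end{itemize}

{\bf Related Work.} Strategic classification was studied offline in \cite{HMPW16} and online in \cite{DRSWW18}; see \cite{P25} for a survey. The model, the partition, and the observation that one report determines the loss of all distant classifiers are due to \cite{CLP20}. We know of no other proof or earlier refutation of \eqref{eq:claim}. Evaluating a classifier pessimistically over the points consistent with a report is a familiar device (see \cite[Sec.~3]{P25}), and mistake bounds for data separable by a margin appear in \cite{ABBN21,SHGK24}. Exponential weights and the doubling trick are classical \cite{LW94,ACFS02}; see \cite{CK17} for piecewise constant payoffs on a continuum.

Closest to Sec.~\ref{sec:threshold} is the work of Hutton, Melrod and Shao \cite{HMS26}, who use shifted, importance-weighted losses to obtain regret $\calO(\sqrt{T\log|\mathcal H|})$ for a finite class $\mathcal H$ and a known manipulation graph. That section is a continuous counterpart of their result, and we claim no novelty for its method. Exploration with a constant classifier appears in \cite{ABY23}, and our denominator has the form used for implicit exploration \cite{KNVM14}. Our lower bound for general learners hides one good action among many, as do those of \cite{SBM23,HMS26}.

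\section{Model and Preliminaries}\label{sec:model}

\paragraph{Interaction Protocol.} Feature vectors lie in a closed set $\calX\subseteq[0,1]^d\times\{1\}$ and actions in a nonempty Borel set $\calA\subseteq[-1,1]^{d+1}$. Action $\alpha$ \emph{accepts} $\vz$ if $\ip{\alpha}{\vz}\ge0$ and \emph{rejects} it otherwise. Its loss on label $y\in\{-1,+1\}$ is $\ell(\alpha,\vz,y)=\1\{\sgn\ip{\alpha}{\vz}\ne y\}$, with $\sgn 0=+1$.\footnote{The loss displayed in \cite{CLP20} charges nothing when $\ip{\alpha}{\vz}=0$, which would make the zero vector a perfect classifier. We break ties as their agents' utility does. Theorems~\ref{thm:incomp}, \ref{thm:main} and \ref{thm:lb}(a) hold under either convention.} Round $t$ has three steps.
\begin{enumerate}
\item Nature, knowing the past, secretly picks an agent with features $\vx_t$, label $y_t$ and utility $u_t$.
\item The learner draws and announces $\alpha_t\in\calA$.
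\item The agent reports $\vz_t=\vr_t(\alpha_t)$. The learner sees $(\vz_t,y_t)$ and loses $\ell(\alpha_t,\vz_t,y_t)$.
\end{enumerate}
We write $\ell_t(\alpha)=\ell(\alpha,\vr_t(\alpha),y_t)$, and $\E_t$ for expectation given everything before Step 2 of round $t$. For a probability density $q$ on $\calA$ we write $q[g]=\int_\calA gq\,d\lambda$. Logarithms are natural.

\paragraph{Agents' Behavior.} Fix $\delta>0$ and let $\calB(\vx)=\{\vz\in\calX:\|\vz-\vx\|_2\le\delta\}$. A \emph{$\delta$-bounded, myopically rational} (\dBMR) agent responds with a maximizer $\vr_t(\alpha)$ of $u_t(\alpha,\cdot)$ over $\calB(\vx_t)$, measurable in $\alpha$. The learner knows $\delta$, but $u_t$ is arbitrary and unknown to her. Every measurable map $\vr_t:\calA\to\calB(\vx_t)$ can occur, as one sees by taking $u_t(\alpha,\vz)=-\|\vz-\vr_t(\alpha)\|_2$. An agent is \emph{truthful} if $\vr_t\equiv\vx_t$. The leading example of \cite{CLP20}, which we call a \emph{threshold agent}, has utility
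\begin{equation}\label{eq:threshold}
u_t(\alpha,\vz)=\delta'\cdot\1\{\alpha\text{ accepts }\vz\}-\|\vz-\vx_t\|_2,\qquad \delta'\ge\delta,
\end{equation}
with ties resolved in favor of acceptance.

\paragraph{Model Comparison.} This is the model of \cite{CLP20}. Wherever volumes appear, we assume that every nonempty relatively open subset of $\calA$ has positive volume, as is the case for the cube and for any convex body. This excludes comparators that sampling from a density cannot approach. For finite $\calA$, Theorem~\ref{thm:main} and its proof hold with counting measure in place of $\lambda$.

\section{Stackelberg versus External Regret}\label{sec:notions}

\begin{definition}[External]
$R(T)=\max_{\as\in\calA}\sum_{t\le T}\big(\ell_t(\alpha_t)-\ell(\as,\vz_t,y_t)\big)$.
\end{definition}

\begin{definition}[Stackelberg]
$\calR(T,\as)=\sum_{t\le T}\big(\ell_t(\alpha_t)-\ell_t(\as)\big)$ and $\calR(T)=\max_{\as\in\calA}\calR(T,\as)$.
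\end{definition}

Like the analysis in \cite{CLP20}, our upper bounds concern $\E\,\calR(T,\as)$ for an arbitrary fixed $\as$. For a fixed sequence of agents, choosing an optimal $\as$ gives $\E\,\calR(T)$. We first recover the result that minimizing external regret cannot serve this purpose.

\begin{theorem}[cf.\ {\cite[Thm.~3.3]{CLP20}}]\label{thm:incomp}
There is an instance with i.i.d.\ threshold agents in which either regret alone can be made zero, but every learner has $\E[R(T)+\calR(T)]\ge T/3$ and, almost surely, $R(T)+\calR(T)\ge T/3-o(T)$. So if either regret is sublinear, the other is linear.
\end{theorem}

\begin{proof}
Take $d=1$, feature values $\{0,\frac12,1\}$, $\delta=\frac12$, $\delta'=1$, and the two actions $h=(1,-\frac14)$ and $h'=(1,-\frac34)$. The agent is at $0$ with label $+1$ with probability $\frac13$, and at $\frac12$ with label $-1$ otherwise.

Against $h$ both agents report $\frac12$, which $h$ accepts and $h'$ rejects. Against $h'$ the positive agent reports $0$ and the negative agent reports $1$, and both actions err on both reports. Hence always playing $h$ gives $\calR(T)=0$, and always playing $h'$ gives $R(T)=0$.

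Compare with $h'$ in $R(T)$ and with $h$ in $\calR(T)$. This gives $R(T)+\calR(T)\ge\sum_t Z_t$, where $Z_t=-y_t$ if $\alpha_t=h$ and $Z_t=\1\{y_t=+1\}$ if $\alpha_t=h'$. Given $\alpha_t$ and the earlier rounds, $Z_t$ has mean $\frac13$ in both cases. The bound in expectation follows, and the strong law for bounded martingale differences gives the almost sure bound.
\end{proof}

\section{The Simplified \grinder{} Algorithm}\label{sec:algo}

Put $c=4\sqrt d\,\delta$. In round $t$, \grinder{} cuts each of its polytopes into an \emph{upper}, a \emph{lower} and a \emph{middle} part, according to whether $\ip{\alpha}{\vz_t}$ is above $c$, below $-c$, or in $[-c,c]$.\footnote{We assign the two boundary hyperplanes to the middle part. This differs from \cite{CLP20} but changes no volume.} For any learner, we define $\up$ and $K$ as in \eqref{eq:claim} by applying this rule to the reports she receives, starting from $\{\calA\}$. Let
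\[
m(\alpha)=\big|\{t\le T: |\ip{\alpha}{\vz_t}|\le c\}\big|
\]
be the number of rounds that $\alpha$ spends in the middle. The corrected theorem is the following.

\begin{theorem}\label{thm:main}
Against any \dBMR{} agents, for every $\eta>0$ and $\as\in\calA$, Algorithm~\ref{algo} satisfies
\[
\E\,\calR(T,\as)\le\E\Big[\frac K\eta+\eta T+m(\as)\Big].
\]
With $\eta$ set by doubling, which needs no knowledge of $K$, the bound is $\E\big[12\sqrt{T(1+K)}+m(\as)\big]$.
\end{theorem}

As soon as there are two polytopes of positive volume, $K\ge\log2$ and so $1+K=\calO(K)$. Also $|\ip{\as}{\vz_t-\vx_t}|\le\sqrt d\,\delta$, so $m(\as)=0$ whenever $|\ip{\as}{\vx_t}|>5\sqrt d\,\delta$ for all $t$. This condition does not require separable data: $\as$ may misclassify any number of agents.

\paragraph{Certifying Correctness without Observing $\vx_t$.} For any $\alpha$, the reports $\vr_t(\alpha)$ and $\vz_t$ are within distance $2\delta$ and have the same last coordinate. Hence $|\ip{\alpha}{\vr_t(\alpha)-\vz_t}|\le2\sqrt d\,\delta<c$, and an action outside the middle classifies the two reports alike. The set
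\[
G_t=\{\alpha\in\calA: y_t\ip{\alpha}{\vz_t}>c\},
\]
which the learner can compute, therefore satisfies
\begin{equation}\label{eq:cert}
\ell_t(\alpha)\le 1-\1_{G_t}(\alpha),\qquad\text{with equality whenever }|\ip{\alpha}{\vz_t}|>c.
\end{equation}

\paragraph{Algorithm Overview.} The algorithm raises the weight of $G_t$ and does nothing else. Its weights are constant on each polytope, so an action can be drawn as in \grinder{}, by picking a polytope and then a uniform point in it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Simplified \grinder{}}\label{algo}
Set $w_1\equiv1$ on $\calA$.\;
\For{$t\gets1$ \KwTo $T$}{
Play $\alpha_t$ drawn from the density $q_t\propto w_t$, and observe $(\vz_t,y_t)$.\;
Set $w_{t+1}=e^{\eta}w_t$ on $G_t$ and $w_{t+1}=w_t$ elsewhere.\;
}
\end{algorithm}

\begin{lemma}[Exponential Weights]\label{lem:ew}
Let $g_1,\dots,g_T$ be bounded measurable functions on $\calA$ with $\eta g_t\le1$, and let $q_t\propto\exp(\eta\sum_{s<t}g_s)$. If $\lambda(S)>0$ and $g_t\ge g_t(\as)$ on $S\subseteq\calA$ for all $t$, then
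\[
\sum_t\big(g_t(\as)-q_t[g_t]\big)\le\frac1\eta\log\frac{\lambda(\calA)}{\lambda(S)}+\eta\sum_t q_t[g_t^2].
\]
\end{lemma}

\begin{proof}
Let $W_t=\int_\calA\exp(\eta\sum_{s<t}g_s)\,d\lambda$. Since $e^x\le1+x+x^2\le e^{x+x^2}$ for $x\le1$, and $1+u\le e^u$ for all $u$, we have $W_{t+1}/W_t=q_t[e^{\eta g_t}]\le1+\eta q_t[g_t]+\eta^2q_t[g_t^2]\le\exp(\eta q_t[g_t]+\eta^2q_t[g_t^2])$. Take logarithms in
\[
\lambda(S)\,e^{\eta\sum_tg_t(\as)}\le W_{T+1}\le\lambda(\calA)\,e^{\eta\sum_tq_t[g_t]+\eta^2\sum_tq_t[g_t^2]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the intersection of $\calA$ with all the sets $G_t$ that contain $\as$. It is relatively open and nonempty, so it has positive volume. It is also a union of polytopes, so $\lambda(S)\ge\lambda(\up)$. For $\eta\le1$, apply \eqref{eq:cert} and then Lemma~\ref{lem:ew} with $g_t=\1_{G_t}$. On every run,
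\begin{equation}\label{eq:path}
\sum_t\big(q_t[\ell_t]-\ell_t(\as)\big)\le\sum_t\big(g_t(\as)-q_t[g_t]\big)+m(\as)\le\frac K\eta+\eta T+m(\as).
\end{equation}
For $\eta>1$ the last inequality is trivial. Since $\E_t\,\ell_t(\alpha_t)=q_t[\ell_t]$, taking expectations proves the first bound. The routine doubling argument is in Appendix~\ref{app}.
\end{proof}

\subsection{The Unmodified \grinder{}}\label{sec:original}

The original algorithm forms loss estimates $\hell_t\ge0$. On an upper or lower polytope, the estimate is the inferred loss divided by a probability that an oracle supplies. On a middle polytope it is zero. The algorithm sets $q_t\propto\exp(-\eta\sum_{s<t}\hell_s)$ and plays from the density $f_t=(1-\gamma)q_t+\gamma/\lambda(\calA)$.

Let $P_t(\alpha)$ be the conditional probability that $\alpha$ is updated in round $t$. The proofs of Lemmas~B.2, B.4 and B.6 of \cite{CLP20} rely, respectively, on three premises.
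\begin{enumerate}
\item[(i)] For all $\alpha$, $P_t(\alpha)>0$ and $\hell_t(\alpha)=\ell_t(\alpha)\1\{\alpha\text{ is updated}\}/P_t(\alpha)$.
\item[(ii)] There is a set $O_t$, determined before $\alpha_t$ is drawn, with $P_t\ge\int_{O_t}f_t\,d\lambda$ on $O_t$ and $P_t\ge f_t$ on $\calA\setminus O_t$.
\item[(iii)] The estimates are constant on each final polytope, and the polytope of $\as$ has positive volume.
\end{enumerate}
These premises fail in general (Sec.~\ref{sec:lb}). When they hold, no graph theory is needed.

\begin{proposition}\label{prop:original}
Under {\upshape(i)--(iii)}, \grinder{} with $\gamma=\eta\le\frac12$ has $\E\,\calR(T,\as)\le\E[K]/\eta+(3+2\lambda(\calA))\,\eta T$.
\end{proposition}

\begin{proof}
By (i), $\E_t\hell_t=\ell_t$ and $\E_t\hell_t^2\le1/P_t$. By (ii), the integral of $f_t/P_t$ is at most $1$ over $O_t$ and at most $\lambda(\calA)$ over its complement. As $q_t\le2f_t$, we get $\E_t\,q_t[\hell_t^2]\le2+2\lambda(\calA)$. By (iii), Lemma~\ref{lem:ew} applies with $g_t=-\hell_t$ and $S$ the polytope of $\as$. Take expectations and use $\E_t\,\ell_t(\alpha_t)\le q_t[\ell_t]+\gamma$.
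\end{proof}

If one treats $\lambda(\calA)$ as a constant and tunes $\eta$ to $K$, as \cite{CLP20} does, the bound is $\calO(\sqrt{TK})$, which implies \eqref{eq:claim}.

\subsection{Threshold Agents}\label{sec:threshold}

We now remove the term $m(\as)$ when $\calA=[-1,1]^{d+1}$ and the agents have utility \eqref{eq:threshold}. Let
\[
\phi_t(\alpha)=\max_{\vz\in\calB(\vx_t)}\ip{\alpha}{\vz},\qquad N_t=\{\alpha\in\calA:\phi_t(\alpha)<0\}.
\]
A threshold agent gets accepted if he can, and otherwise stays where he is. Thus
\begin{equation}\label{eq:shift}
\ell_t=\1\{y_t=-1\}+y_t\1_{N_t},
\end{equation}
and whenever the learner rejects a report she has seen $\vx_t$ and knows $N_t$.

In round $t$ she plays the action $(0,\dots,0,-1)$, which rejects everyone, with probability $\eta/(1+\eta)$. Otherwise she draws from $q_t\propto\exp(\eta\sum_{s<t}g_s)$, where
\[
g_t=-\frac{y_t\,\1\{\alpha_t\in N_t\}}{\eta+Q_t}\,\1_{N_t},\qquad Q_t=q_t[\1_{N_t}].
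\]
She can compute $g_t$, since it vanishes unless she rejects. The sets $N_t$ that she observes cut $\calA$ into cells, which need not be polytopes. Let $e^{-K'}$ be the relative volume of the smallest cell.

\begin{theorem}\label{thm:threshold}
Against threshold agents, this learner has $\E\,\calR(T,\as)\le\E[K']/\eta+2\eta T$ for every $\eta>0$ and $\as\in\calA$. With $\eta$ set by doubling, the bound is $12\,\E\sqrt{T(1+K')}$.
\end{theorem}

\begin{proof}
Every cell has positive volume. Indeed, given $\alpha$, let $\alpha'=\alpha/2+(0,\dots,0,\varepsilon)$, so that $\phi_t(\alpha')=\phi_t(\alpha)/2+\varepsilon$. For small $\varepsilon>0$ the point $\alpha'$ is interior to $\calA$, and $\phi_t(\alpha')$ is negative if $\alpha\in N_t$ and positive otherwise. By continuity, a neighborhood of $\alpha'$ lies in the cell of $\alpha$.

The learner rejects with probability $(\eta+Q_t)/(1+\eta)$. Hence $\E_t\,g_t=-y_t\1_{N_t}/(1+\eta)$ and $\E_t\,q_t[g_t^2]\le Q_t/(\eta+Q_t)\le1$. By \eqref{eq:shift},
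\begin{equation}\label{eq:step}
\E_t\,\ell_t(\alpha_t)-\ell_t(\as)\le\frac{q_t[\ell_t]-\ell_t(\as)}{1+\eta}+\eta=\E_t\big[g_t(\as)-q_t[g_t]\big]+\eta.
\end{equation}
Since $\eta|g_t|\le1$, Lemma~\ref{lem:ew} applies with $S$ the cell of $\as$. Summing \eqref{eq:step} and taking expectations gives the first bound. For the second, see Appendix~\ref{app}.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We now show that \eqref{eq:claim} fails, and that no change of algorithm removes the last term of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lb}
Let $\calA=[-1,1]^{d+1}$, $\calX=[0,1]^d\times\{1\}$ and $0<c=4\sqrt d\,\delta\le\frac14$.
\begin{enumerate}
\item[(a)] There is a sequence of truthful agents on which \grinder{}, with any $\eta$ and $\gamma$, has $\E\,\calR(T)\ge cT/2$.
\item[(b)] For every learner and every $1\le n\le T$, there are a fixed sequence of \dBMR{} agents and an action $\as$ with zero loss such that $m(\as)=n$ on every run and $\E\,\calR(T)\ge3n/8$.
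\end{enumerate}
In both cases $K$ is bounded, on every run, by a constant that depends only on $d$ and $\delta$.
\end{theorem}

On these instances \eqref{eq:claim} promises $\calO(\sqrt{T\log T})$. The regret is linear in (a), and also in (b) with $n=T$.

\begin{proof}
Let $\vx=(0,\dots,0,1)$ and $\ve=(1,0,\dots,0)$. Write $a$ and $b$ for the first and last coordinates of an action. All reports below lie in $\{\vx,\vx+\delta\ve,\vx+\ve\}$. The partition depends only on which of these three points have been reported, so $K$ is bounded in terms of $d$ and $\delta$.

(a) Every agent is $(\vx,+1)$ and is truthful. The actions with $|b|<c$ are in the middle in every round, so their estimated loss is always zero.\footnote{The numerator of the estimate contains the indicator of the upper and lower polytopes. Here the denominator vanishes too, and we read $0/0$ as no update. The separate estimate for the single action $\alpha_t$ affects no set of positive volume. Part (b) does not depend on how the algorithm is read.} All other estimates are nonnegative. Hence $q_t\ge1/\lambda(\calA)$ on these actions, and likewise $f_t\ge1/\lambda(\calA)$. The actions with $-c<b<0$ fill a fraction $c/2$ of the cube and all of them err, whereas $(0,\dots,0,1)$ never errs.

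(b) Choose disjoint nonempty open subsets $S_1,\dots,S_{4n}$ of $\{\alpha\in\calA: a>\frac12,\ -\frac\delta2<b<0\}$. Every action in these sets satisfies
\begin{equation}\label{eq:hidden}
-c<\ip{\alpha}{\vx}<0<\ip{\alpha}{\vx+\delta\ve}<c<\ip{\alpha}{\vx+\ve}.
\end{equation}
Draw an index $i\in\{1,\dots,4n\}$ and labels $y_1,\dots,y_n$ uniformly and independently. For $t\le n$ the agent is $(\vx,y_t)$. He reports $\vx+\delta\ve$ if $y_t=+1$ and the action lies in $S_i$, and he reports $\vx$ otherwise. For $t>n$ the agent is $(\vx+\ve,+1)$ and is truthful. By \eqref{eq:hidden}, any $\as\in S_i$ has zero loss and $m(\as)=n$.

Consider an auxiliary run of the first $n$ rounds, with the same labels and the same random choices for the learner, in which every report is $\vx$. In that run each prediction is independent of the current label, so the learner makes $n/2$ mistakes in expectation. The auxiliary run is independent of $i$ and visits at most $n$ of the $4n$ sets. Conditioned on it, $S_i$ is therefore missed with probability at least $\frac34$, and in that event the true run coincides with it for $n$ rounds. So the learner's expected loss is at least $\frac34\cdot\frac n2$. Some fixed choice of $i,y_1,\dots,y_n$ attains at least this average.
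\end{proof}

\paragraph{Where the Original Proof Breaks.} The inequality $P_t\ge f_t$ in premise (ii) compares a probability with a density. It is valid for counting measure, where $f_t(\alpha)$ is the probability of playing $\alpha$ and thereby seeing its loss. Under Lebesgue measure each single action is played with probability zero. In the instance of part (a), the actions with $|b|<c$ have $P_t=0$ and $f_t>0$, so both (i) and (ii) fail.

\appendix
\section{Appendix for Section~\ref{sec:algo}}\label{app}

\paragraph{The Doubling Schedule.} Let $K_t$ be the value of $K$ (of $K'$, for Theorem~\ref{thm:threshold}) after $t$ rounds, with $K_0=0$. The learner can compute it, and it does not decrease as the partition is refined. Let $j_t$ be the least integer $j\ge0$ with $K_{t-1}\le4^j$. Round $t$ uses the rate $\eta_t=2^{j_t}/\sqrt T$. Whenever $j_t$ changes, the learner resets her density to uniform and keeps her partition.

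Call the rounds with $j_t=j$ \emph{epoch $j$}, and put $J=j_T$. By minimality of $J$,
\begin{equation}\label{eq:J}
2^J\le2\sqrt{1+K_T}.
\end{equation}
Just before the last round of epoch $j$, every part of positive volume has relative volume at least $\exp(-4^j)$. So when we apply Lemma~\ref{lem:ew} to the epoch without its last round, choosing $S$ as in the main text, the logarithm is at most $4^j$.

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:main}]
Apply \eqref{eq:path} to epoch $j$ without its last round, and charge $1$ for that round. With $\eta=2^j/\sqrt T$, the epoch contributes at most $4^j/\eta+\eta T+1\le3\cdot2^j\sqrt T$, plus its share of $m(\as)$. The sum over $j\le J$ is at most $6\cdot2^J\sqrt T+m(\as)$. Use \eqref{eq:J} and take expectations.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:threshold}]
The values of $g_t$ differ by at most $1/\eta_t$, so the last round of an epoch has $g_t(\as)-q_t[g_t]\le1/\eta_t$. Applying Lemma~\ref{lem:ew} to the other rounds gives, on every run,
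\[
\sum_t\big(g_t(\as)-q_t[g_t]\big)\le\sum_{j\le J}\frac{(4^j+1)\sqrt T}{2^j}+\sum_t\eta_tq_t[g_t^2]\le4\cdot2^J\sqrt T+\sum_t\eta_tq_t[g_t^2].
\]
The rate $\eta_t$ is determined before round $t$, so \eqref{eq:step} and $\E_t\,q_t[g_t^2]\le1$ hold with $\eta_t$ in place of $\eta$. Therefore
\[
\E\,\calR(T,\as)\le\E\Big[4\cdot2^J\sqrt T+2\sum_t\eta_t\Big]\le\E\big[6\cdot2^J\sqrt T\big],
\]
and \eqref{eq:J} completes the proof.
\end{proof}

\end{document}
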